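\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Cone}{\mathfrak{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}^d_{\mathrm b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
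\newcommand{\bx}{\mathbf{x}}

\title{\bf On positivity improving semigroups\\ and renormalized Hamiltonian nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a self-adjoint semigroup which preserves the natural cone of a von Neumann algebra is positivity improving as soon as it is ergodic. This extends a theorem of Simon to the noncommutative case, without assuming complete positivity, a trace or a ground state. We then show that a renormalized Hamiltonian in the sense of Miyao generates a positivity improving semigroup if and only if its cutoff Hamiltonians generate ergodic semigroups. Three of Miyao's five hypotheses, including the existence of a vacuum-like vector and the lattice property of the cone, are thereby removed.

\medskip\noindent
{\bf Mathematics Subject Classification (2020).} 47D08, 46L10, 46L60, 47B65.

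\noindent
{\bf Keywords.} Natural cones; Ergodic semigroups; Positivity improving semigroups; Local algebras; Energy renormalization.
\end{abstract}

\section{Introduction}

The renormalized Nelson Hamiltonian $H$ at total momentum $P$ is the limit, as $\kappa\to\infty$, of the Fock space operators
\[
\frac12(P-P_{\mathrm f})^2+H_{\mathrm f}-g\int_{|k|\le\kappa}\frac{a(k)+a(k)^*}{\sqrt{\varepsilon(k)}}\,dk-E_\kappa ,
\]
where $P_{\mathrm f}$ and $H_{\mathrm f}$ are the field momentum and energy, $\varepsilon$ is the dispersion relation, and $E_\kappa\to-\infty$ \cite{Nelson,Miyao19}. Separating the modes in a bounded set $\Lambda$ from the others gives a decomposition
\begin{equation}\label{Dec}
H=H^{\iota}(\Lambda)\dot{+}W(\Lambda)\dot{+}H^{\upsilon}(\Lambda^c),
\end{equation}
in which $H^\iota(\Lambda)$ is a cutoff Hamiltonian and $W(\Lambda)$ is a multiplication operator. Strict inequalities can be lost in a limit, so it is not obvious that $e^{-\beta H}$ improves positivity with respect to the Fr\"ohlich cone. This was proved by Miyao \cite{Miyao19}, and later by other methods by Lampart \cite{Lampart} and by Hinrichs and Hiroshima \cite{HH}.

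In \cite{Miyao}, Miyao made \eqref{Dec} the basis of a theory for the natural cones of general von Neumann algebras. He assumes four conditions, {\bf (A.1)}--{\bf (A.4)}, and proves that $e^{-\beta H}$ is ergodic if and only if all $e^{-\beta H^\iota(\Lambda)}$ are \cite[Theorem 2.14]{Miyao}. With a fifth condition {\bf (A.5)}, ``ergodic'' can be replaced by ``positivity improving'' \cite[Corollary 2.15]{Miyao}. The last two conditions keep the theory close to the Fr\"ohlich cone: {\bf (A.4)} asks for a vector resembling the Fock vacuum, and {\bf (A.5)} is a lattice property which fails for $2\times2$ matrices.

Our purpose is to prove both equivalences under {\bf (A.1)} and {\bf (A.3)} alone. These say only that $W(\Lambda)$ is affiliated with the center and that the two other terms in \eqref{Dec} generate positivity preserving semigroups. The main step is a statement which does not involve nets: \emph{on every natural cone, an ergodic self-adjoint semigroup improves positivity at all positive times.}

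\medskip

For abelian algebras this is Simon's theorem \cite{Simon}, which extends to holomorphic semigroups on Banach lattices \cite{MR}. The proofs take the infimum of two positive vectors, and this is why {\bf (A.5)} appears in \cite{Miyao}. Noncommutative Perron--Frobenius theory \cite{AHK,Cipriani} describes ergodicity through invariant faces and ground states. For completely positive Markov semigroups on $\mathscr B(\mathfrak h)$, irreducibility is known to imply positivity improvement when $\dim\mathfrak h<\infty$; in infinite dimension it does so under extra assumptions, but not in general \cite{FG}. Sufficient conditions for Gaussian semigroups are given in \cite{AFP}. We know of no earlier extension of Simon's theorem to general natural cones, even for completely positive semigroups. Our proof shows that a trajectory which stays in the boundary of the cone for a while gives rise to a positive vector of high energy, and that ergodicity forbids such a vector.

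\medskip

Section \ref{SecRes} contains the definitions and the results. The extension of Simon's theorem is proved in Section \ref{SecSimon}, and the theorem on nets in Section \ref{SecNet}. Appendix \ref{AppFacts} lists the known facts (F1)--(F7) that we use. Appendix \ref{AppEx} shows that Simon's theorem is false for general self-dual cones.

\section{The abstract theory}\label{SecRes}

\subsection{Preliminaries}

All Hilbert spaces are separable. Let $\M$ be a von Neumann algebra on $\h$ with a cyclic and separating unit vector $\Omega$ and modular conjugation $J$. We write
\[
j(x)=JxJ,\qquad \ell(x)=x+j(x),\qquad \Cone=\overline{\{xj(x)\Omega\,|\,x\in\M\}} .
\]
The self-dual cone $\Cone$ is the \emph{natural cone}, and its elements are called \emph{positive}. A positive vector is \emph{strictly positive} if it is orthogonal to no nonzero positive vector. For a projection $e$ we put $e^\perp=1-e$, and $[S]$ is the projection onto the closed span of a set $S$.

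\begin{define}
A bounded operator $T$ \emph{preserves positivity}, $T\unrhd0$, if $T\Cone\subseteq\Cone$. It \emph{improves positivity}, $T\rhd0$, if $\la\varphi|T\psi\ra>0$ for all $\varphi,\psi\in\Cone\setminus\{0\}$. A positivity preserving semigroup $e^{-\beta H}$ is \emph{ergodic} if for all such $\varphi,\psi$ there is a $\beta\ge0$ with $\la\varphi|e^{-\beta H}\psi\ra>0$.
\end{define}

The quadratic form of a self-adjoint operator $H$ is written $H[\cdot]$, with domain $D[H]=\mathrm{dom}\,|H|^{1/2}$.

\subsection{Renormalized Hamiltonian nets}

Let $\Bb$ be the family of bounded Borel subsets of $\R^d$ of positive measure. We assume that for each $\Lambda\in\Bb$ there is a factorization
\[
\h=\h^\iota_\Lambda\otimes\h^\upsilon_{\Lambda^c},\qquad
\M=\M^\iota_\Lambda\otimes\M^\upsilon_{\Lambda^c},\qquad
\Omega=\Omega^\iota_\Lambda\otimes\Omega^\upsilon_{\Lambda^c}
\]
with cyclic and separating unit vectors, that the algebras $\M^\iota_\Lambda\otimes1$ increase with $\Lambda$, and that their union is strongly dense in $\M$. Every generalized local system \cite[Definition 2.4]{Miyao} has these properties. The natural cones of the factors are denoted by $\Cone^\iota_\Lambda$ and $\Cone^\upsilon_{\Lambda^c}$.

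\begin{define}[{\cite[Definition 2.7]{Miyao}}]
Let $H$ be self-adjoint and bounded below on $\h$. A \emph{renormalized Hamiltonian net} for $H$ assigns to each $\Lambda\in\Bb$ self-adjoint operators $H^\iota(\Lambda)$ on $\h^\iota_\Lambda$, $H^\upsilon(\Lambda^c)$ on $\h^\upsilon_{\Lambda^c}$ and $W(\Lambda)$ on $\h$. The first two are bounded below, and $L(\Lambda)=H^\iota(\Lambda)\otimes1+1\otimes H^\upsilon(\Lambda^c)$ satisfies
\[
D[H]=D[L(\Lambda)]\subseteq D[W(\Lambda)],\qquad H=L(\Lambda)+W(\Lambda)\ \text{ as forms.}
\]
\end{define}

We keep two of the conditions of \cite{Miyao}, with their original labels. They are required for all $\Lambda\in\Bb$.
\begin{description}
\item[(A.1)] $(W(\Lambda)+i)^{-1}$ belongs to the center of $\M$.
\item[(A.3)] $e^{-\beta H^\iota(\Lambda)}$ preserves $\Cone^\iota_\Lambda$ and $e^{-\beta H^\upsilon(\Lambda^c)}$ preserves $\Cone^\upsilon_{\Lambda^c}$ for all $\beta\ge0$.
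\end{description}

\subsection{Main results}

\begin{Thm}\label{ThmSimon}
Let $H$ be any self-adjoint operator on $\h$, bounded below, with $e^{-\beta H}\unrhd0$ for all $\beta\ge0$. Then $e^{-\beta H}$ is ergodic if and only if $e^{-\beta H}\rhd0$ for all $\beta>0$.
\end{Thm}

\begin{Thm}\label{ThmNet}
Let $H$ have a renormalized Hamiltonian net satisfying {\bf (A.1)} and {\bf (A.3)}. Then $e^{-\beta H}$ and all $e^{-\beta L(\Lambda)}$ preserve positivity, and the following are equivalent:
\begin{itemize}
\item[\rm(i)] $e^{-\beta H}\rhd0$ for all $\beta>0$.
\item[\rm(ii)] $e^{-\beta H}$ is ergodic.
\item[\rm(iii)] $e^{-\beta L(\Lambda)}$ is ergodic for one, or equivalently for every, $\Lambda\in\Bb$.
\item[\rm(iv)] $e^{-\beta H^\iota(\Lambda)}\rhd0$ with respect to $\Cone^\iota_\Lambda$ for all $\Lambda\in\Bb$ and $\beta>0$.
\item[\rm(v)] Every bounded set is contained in some $\Lambda\in\Bb$ for which $e^{-\beta H^\iota(\Lambda)}$ is ergodic.
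\end{itemize}
\end{Thm}

The Perron--Frobenius theorem of Faris \cite{Faris} now gives the following.

\begin{coro}
In Theorem \ref{ThmNet}, suppose that $\inf\mathrm{spec}(H)$ is an eigenvalue. It is simple with a strictly positive eigenvector if and only if {\rm(v)} holds.
\end{coro}

\begin{rem}
Let us comment on the conditions that have been dropped.
\begin{enumerate}
\item {\bf (A.2)} says that $W(\Lambda)$ commutes with the modular group. This follows from {\bf (A.1)}, since the modular group fixes the center.
\item {\bf (A.4)} provides a unit vector $\omega\in\Cone^\upsilon_{\Lambda^c}$ such that $E=1\otimes|\omega\ra\la\omega|$ and $1-E$ preserve positivity. With $e=[\M'E\Omega]$, (F2) gives $E\le ej(e)$ and $1-E\le e^\perp j(e^\perp)$, so $E=e$ is central. Hence $\M^\upsilon_{\Lambda^c}$ must have a one-dimensional direct summand. This excludes all factors other than $\C$, and also the diffuse abelian algebras of the Schr\"odinger representation.
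\item {\bf (A.5)} says that $\psi-(\varphi-\psi)_-$ is positive whenever $\varphi$ and $\psi$ are. It is replaced by Theorem \ref{ThmSimon}. That theorem fails without self-adjointness, as the rotations of a circle show, and it fails for general self-dual cones by Appendix \ref{AppEx}.
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{ThmSimon}}\label{SecSimon}

In this section $\inf\mathrm{spec}(H)=0$ and $e^{-tH}\unrhd0$ for $t\ge0$. We put
\[
T_z=e^{-zH}\ \ (\mathrm{Re}\,z\ge0),\qquad U_r=e^{-irH},\qquad \alpha_r(X)=U_rXU_{-r}.
\]
Note that $JU_rJ=U_{-r}$. We use $\hat f(\omega)=\int f(r)e^{-i\omega r}dr$. The \emph{frequencies} of a bounded function of $r$ are the points in the support of its distributional Fourier transform, with the sign chosen so that $e^{-i\omega r}$ has frequency $\omega$. By the spectral theorem, for a Schwartz function $f$ and bounded $X$,
\begin{equation}\label{Transfer}
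\supp\hat f\subseteq[\lambda,\infty)\quad\Longrightarrow\quad
\mathrm{ran}\int f(r)\alpha_r(X)\,dr\subseteq 1_{[\lambda,\infty)}(H)\h .
\end{equation}

\subsection{Consequences of ergodicity}

Part (i) of the next lemma is essentially the description of ergodicity by invariant faces, cf.\ \cite{Cipriani}. For the commutative case of (iii), see \cite{KLVW}.

\begin{lemm}\label{Erg}
{\rm(i)} $T_t$ is ergodic if and only if there is no projection $e\in\M\setminus\{0,1\}$ such that $\ell(e)$ commutes with $H$.

If $T_t$ is ergodic, then moreover:
\begin{itemize}
\item[\rm(ii)] If $a=a^*\in\M$ and $\ell(a)$ commutes with $H$, then $a$ is a scalar.
\item[\rm(iii)] $\Cone\cap1_{[\lambda,\infty)}(H)\h=\{0\}$ for every $\lambda>0$.
\item[\rm(iv)] If $\alpha_r(x)\in\M$ for all $r\in\R$, then $x$ is a scalar.
\end{itemize}
\end{lemm}

\begin{proof}
Ergodicity means that $(1+H)^{-1}=\int_0^\infty e^{-t}T_t\,dt$ improves positivity.

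(ii) Let $\mu>\min\mathrm{spec}(a)$ and $e=1_{(-\infty,\mu]}(a)$. The vector $(1+H)^{-1}ej(e)\Omega$ is strictly positive and lies in the spectral subspace $\ell(a)\le2\mu$. It is therefore orthogonal to the positive vector $e^\perp j(e^\perp)\Omega$, so $e=1$. As $\mu$ is arbitrary, $a$ is a scalar.

(i) One direction follows from (ii). If $T_t$ is not ergodic, choose $\psi\in\Cone\setminus\{0\}$ such that $e=\supp\,(1+H)^{-1}\psi\ne1$. By (F2), the positive vectors supported in $e^\perp$ are those orthogonal to all $T_t\psi$, so they form an invariant set. The positive vectors orthogonal to this set are those supported in $e$, and they form an invariant set too. By (F3), $\ell(e)=1+ej(e)-e^\perp j(e^\perp)$ commutes with $H$.

(iii) If $\eta\neq0$ lies in the intersection, so does the strictly positive vector $\zeta=(1+H)^{-1}\eta$. For $0\le\xi\le\zeta$ we have $\|T_t\xi\|\le\|T_t\zeta\|\le e^{-\lambda t}\|\zeta\|$, so $\xi\in1_{[\lambda,\infty)}(H)\h$. These $\xi$ are total by (F2), which contradicts $\inf\mathrm{spec}(H)=0$.

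(iv) We may assume $x=x^*$. If $\hat f\in C_c^\infty(0,\infty)$, then $y=\int f(r)\alpha_r(x)dr$ lies in $\M$, and $yj(y)\Omega=0$ by \eqref{Transfer} and (iii). Hence $y=0$. So $\alpha_r(x)$ has no positive frequencies and, being self-adjoint, no negative ones. It is thus constant, and (ii) applies.
\end{proof}

For the rest of Section \ref{SecSimon} we assume, for a contradiction, that $T_t$ is ergodic and
\[
\la\varphi|T_{t_0}\psi\ra=0\quad\text{for some }t_0>0\text{ and }\varphi,\psi\in\Cone\setminus\{0\}.
\]

\subsection{The supports of the trajectory}

For $0<t<t_0$ put
\[
p_t=\supp T_t\psi,\qquad q_t=1-p_t,\qquad P_t=p_tj(p_t),\qquad Q_t=q_tj(q_t).
\]
Both $p_t$ and $q_t$ are nonzero, since $T_t\psi\neq0$ is orthogonal to $T_{t_0-t}\varphi\ne0$.

Let $t<u<t_0$. If $\eta$ is positive and supported in $q_u$, then $T_{u-t}\eta\perp T_t\psi$, so $T_{u-t}\eta$ is supported in $q_t$. If $\xi$ is positive and supported in $p_t$, it follows that $T_{u-t}\xi\perp Q_u\Omega$, so $T_{u-t}\xi$ is supported in $p_u$. Hence each of the four families
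\[
E^0_t=0\ \le\ E^1_t=P_t\ \le\ E^2_t=1-Q_t\ \le\ E^3_t=1
\]
satisfies
\begin{equation}\label{Flag}
T_{u-t}E_t\h\subseteq E_u\h,\qquad T_{u-t}E_u^\perp\h\subseteq E_t^\perp\h .
\end{equation}
For $y\in\M'$ we have $\|q_tyT_u\psi\|\le\|y(T_u-T_t)\psi\|$. Thus $q_tp_u\to0$ strongly as $t\to u$, and likewise $j(q_t)j(p_u)\to0$. It follows that $E_t\xi\to\xi$ for $\xi\in E_u\h$, and so
\begin{equation}\label{Fwd}
\textstyle\bigcup_{t<u}T_{u-t}E_t\h\ \text{ is dense in }E_u\h .
\end{equation}
The union increases with $t$. For $z=t+ir$ with $0<t<t_0$, we define $E(z)=\alpha_r(E_t)$, and similarly $P(z)$ and $Q(z)$.

\begin{lemm}\label{Cont}
Let $E,F$ be among the four families, and let $X(z)$ be a holomorphic $\mathscr B(\h)$-valued function on a strip $t_1<\mathrm{Re}\,z<t_2$, where $0\le t_1<t_2\le t_0$. If $F(z)^\perp X(z)E(z)=0$ for all real $z$ in the strip, then this holds on the whole strip.
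\end{lemm}

\begin{proof}
Let $t_1<t<u<t_2$, $\xi\in E_t\h$ and $\eta\in F_u^\perp\h$. The function $\la\eta|T_{u-w}X(w)T_{w-t}\xi\ra$ is continuous for $t\le\mathrm{Re}\,w\le u$ and holomorphic inside. By \eqref{Flag} it vanishes for real $w$, hence everywhere. Put $w=u+ir$ and use \eqref{Fwd}.
\end{proof}

\begin{lemm}\label{Reg}
There is an $s\in(0,t_0)$ such that:
\begin{itemize}
\item[\rm(i)] $D[H]\cap(E^k_s-E^{k-1}_s)\h$ is dense in $(E^k_s-E^{k-1}_s)\h$ for $k=1,2,3$;
\item[\rm(ii)] $\bigcup_{u>s}T_{u-s}Q_u\h$ is dense in $Q_s\h$.
\end{itemize}
\end{lemm}

\begin{proof}
For $k=1,2,3$, rational $t\in(0,t_0)$ and $\xi$ in a countable dense subset of $E^k_t\h$, consider
\[
\eta(u)=(1-E^{k-1}_u)T_{u-t}\xi\in(E^k_u-E^{k-1}_u)\h,\qquad t<u<t_0 .
\]
By \eqref{Flag}, $\eta(u+\delta)=(1-E^{k-1}_{u+\delta})T_\delta\eta(u)$. Hence $\|\eta(u)\|^2$ is nonincreasing, and has a finite derivative almost everywhere. Choose $s$ at which this holds for all of these countably many functions with $t<s$. Then
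\[
\|\eta(s)\|^2-\|T_\delta\eta(s)\|^2\le\|\eta(s)\|^2-\|\eta(s+\delta)\|^2=O(\delta),
\]
so $\eta(s)\in D[H]$. By \eqref{Fwd} the vectors $\eta(s)$ are dense in $(E^k_s-E^{k-1}_s)\h$, which proves (i). For $k=3$ we get $\|Q_{s+\delta}T_\delta\eta(s)\|\to\|\eta(s)\|$ as $\delta\downarrow0$. Hence $T_\delta Q_{s+\delta}\eta(s)\to\eta(s)$, which proves (ii).
\end{proof}

We fix such an $s$ and write
\[
p=p_s,\quad q=q_s,\quad P=P_s,\quad Q=Q_s,\quad A=P-Q=\ell(p)-1 .
\]
The three subspaces in Lemma \ref{Reg} (i) are the eigenspaces of $A$. By Lemma \ref{Erg} (i), we reach a contradiction once we show that $A$ commutes with $H$.

\subsection{The orbit of $A$}

Let
\[
\n=\{X\in\mathscr B(\h)\,|\,\alpha_r(X)\in\M+\M'\text{ for all }r\in\R\}.
\]
By (F5), this is a $\sigma$-weakly closed Lie algebra. It is invariant under adjoints and under $\alpha_r$.

\begin{Prop}\label{Orbit}
We have $A\in\n$, and $p$ and $q$ have central support $1$.
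\end{Prop}

\begin{proof}
Fix $z=s+ir$ and define projections $e,f\in\M$ and $e',f'\in\M'$ by
\[
e=[\M'P(z)\h],\quad f=[\M'Q(z)\h],\quad e'=[\M P(z)\h],\quad f'=[\M Q(z)\h].
\]
For $X\in\M+\M'$ we have $Q_tXP_t=0$. Lemma \ref{Cont} gives
\begin{equation}\label{QXP}
Q(w)XP(w)=0\qquad(X\in\M+\M',\ 0<\mathrm{Re}\,w<t_0).
\end{equation}
In particular $ef=0$ and $e'f'=0$.

\medskip\noindent
{\bf Step 1.} \emph{$P(z)=ee'$ and $Q(z)=ff'$.}

If $\Phi$ is a bounded holomorphic $\h$-valued function on a strip, there is a holomorphic $\M$-valued function $a$ with $[a(w)\h]=[\M'\Phi(w)]$. Indeed, after a conformal map to the unit disc, $\Phi(w)=\sum\Phi_nw^n$ with $\sum\|\Phi_n\|^2<\infty$. By (F1) and (F2) there is a cyclic and separating $\zeta$ with $\|y\zeta\|^2=\|y\Omega\|^2+\sum\|y\Phi_n\|^2$ for $y\in\M'$. The formula $a(w)y\zeta=y\Phi(w)$ then defines $a(w)\in\M$, with norm at most $(1-|w|^2)^{-1/2}$. The same holds with $\M$ and $\M'$ interchanged.

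Let $t<s$, $\xi_1,\xi_2\in P_t\h$ and $\Phi_k(w)=T_{w-t}\xi_k$. Choose holomorphic $a(w)\in\M$ and $b(w)\in\M'$ with range projections $[\M'\Phi_1(w)]$ and $[\M\Phi_2(w)]$. For real $w\in(t,t_0)$ we have $P_w^\perp a(w)b(w)=0$. Lemma \ref{Cont} gives $[\M'\Phi_1(z)][\M\Phi_2(z)]\le P(z)$. By \eqref{Fwd}, $ee'\le P(z)$. The reverse inequality is clear.

For $Q(z)$, take $u>s$, $\xi_k\in Q_u\h$ and $\Phi_k(w)=T_{u-w}\xi_k$, and choose $a,b$ in the same way. The holomorphic function $X(w)=(a(\bar w)b(\bar w))^*$ satisfies $X(w)(1-Q_w)=0$ for $w\in(0,u)$. Lemma \ref{Cont} gives $[\M'\Phi_1(\bar z)][\M\Phi_2(\bar z)]\le Q(z)$. The vectors $\Phi_k(\bar z)=U_rT_{u-s}\xi_k$ are dense in $Q(z)\h$ by Lemma \ref{Reg} (ii), so $ff'=Q(z)$.

\medskip\noindent
{\bf Step 2.} \emph{Let $x\in\M\cup\M'$ be a projection commuting with $P_t$ and $Q_t$ for $s/2<t<t_0$. If $xP(z)=0$ or $xQ(z)=0$, then $x=0$.}

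Let $E$ be $P$ or $Q$, with $x\alpha_r(E)=0$. By Lemma \ref{Cont}, $x$ commutes with all $\alpha_\rho(E)$. By (F6), $xU_\rho E=0$ for all $\rho$. Hence $x$ annihilates the strictly positive vector $(1+H)^{-1}E\Omega$, and $x=0$.

Taking $z=s$ and $x=1-c(p)$ or $x=1-c(q)$, we obtain $c(p)=c(q)=1$.

\medskip\noindent
{\bf Step 3.} \emph{$e+f=1$ and $e'+f'=1$.}

Put $x_1=1-e-f$, $x_2=j(e')$ and $x_3=j(f')$. Apply $\alpha_r$ to \eqref{QXP} with $X=A$ and $w=t-ir$. By Step 1 this gives $Q_t(ee'-ff')P_t=0$. In other words, $p_t\h$ is invariant under
\[
N=ey_2-fy_3,\qquad\text{where }\ y_k=j(q_tx_kp_t)\in\M' .
\]
It is invariant under every $m\in\M'$ as well, hence under
\[
NmN-y_2mN+Nmy_3=(e+f)\,y_2my_3 .
\]
So $q_tx_1p_t\,y_2\M'y_3=0$, and (F4) yields
\begin{equation}\label{Three}
c(q_tx_1p_t)\,c(q_tx_2p_t)\,c(q_tx_3p_t)=0\qquad(0<t<t_0).
\end{equation}

Suppose that $x_1\ne0$. By \eqref{Three} there is a $k\in\{1,2,3\}$ such that $d_t=c(x_1)(1-c(q_tx_kp_t))$ is nonzero for uncountably many $t\in[s/3,s/2]$. Since $\h$ is separable, we can find among them a point $t_*$ and distinct points $t_1,t_2,\dots$ with $\sum_n\|(d_{t_n}-d_{t_*})\Omega\|^2<\|d_{t_*}\Omega\|^2$. Then $d=\bigwedge_{n\ge1} d_{t_n}$ is a nonzero central projection, $d\le c(x_1)$, and $q_{t_n}dx_kp_{t_n}=0$ for all $n\ge1$.

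Let $s/2<t<t_0$, $\eta\in Q_t\h$ and $y\in\M'$. The function $\la\eta|T_{t-w}\,dx_ky\,T_w\psi\ra$ is holomorphic for $0<\mathrm{Re}\,w<t$ and vanishes at $t_1,t_2,\dots$. It therefore vanishes identically, and $w\to t$ gives $Q_tdx_kp_t=0$. By (F4), $q_tdx_kp_t=0$, so $dx_k$ commutes with $p_t$. Thus $d$, $dx_k$ and $j(dx_k)$ satisfy the commutation hypothesis of Step 2.

If $k=1$, then $dx_1P(z)=0$ gives $dx_1=0$, contradicting $0\neq d\le c(x_1)$. If $k=2$, then $d(1-e')P(z)=0$ and $de'Q(z)=0$ give $d=0$. If $k=3$, then $df'P(z)=0$ and $d(1-f')Q(z)=0$ give $d=0$. Hence $e+f=1$. Applying this at $\bar z$ and conjugating by $J$ gives $e'+f'=1$.

Steps 1 and 3 show that $\alpha_r(A)=ee'-ff'=e+e'-1\in\M+\M'$.
\end{proof}

\subsection{A modified Hamiltonian}

We next remove the part of $H$ which connects different eigenspaces of $A$, as one does in quantum Zeno dynamics. Let $G$ be the strong closure, in the unitary group, of the group generated by the $e^{iV}$ with $V=V^*\in\n$. Each generator normalizes $\M$ and $\M'$, and hence so does each element of $G$.

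\begin{Prop}\label{Pinch}
There is a self-adjoint operator $K\ge0$ which commutes with $A$, such that $e^{-tK}\unrhd0$ for $t\ge0$ and $g(r):=e^{-irH}e^{irK}\in G$ for $r\in\R$.
\end{Prop}

\begin{proof}
Let $v=e^{2\pi iA/3}$, and let $\xi_\mu$ $(\mu=0,\pm1)$ be the components of $\xi$ in the eigenspaces of $A$. The form
\[
K[\xi]=\frac13\sum_{k=-1}^1H[v^k\xi]=\sum_{\mu}H[\xi_\mu],
\]
defined when all $\xi_\mu\in D[H]$, is closed. It is densely defined by Lemma \ref{Reg} (i). Its operator $K$ commutes with $A$.

Take an even nonnegative $f\in C_c^\infty(\R)$ of integral $1$, put $f_n(r)=nf(nr)$, and set
\[
A_n=\int f_n(r)\alpha_r(A)\,dr,\qquad B_n=i[A_n,H]=-\int f_n'(r)\alpha_r(A)\,dr .
\]
These are self-adjoint elements of $\n$, $A_n$ commutes with $J$, and $v_n=e^{2\pi iA_n/3}\to v$ strongly. We have
\begin{equation}\label{Conj}
e^{i\theta A_n}He^{-i\theta A_n}=H+\int_0^\theta e^{i\tau A_n}B_ne^{-i\tau A_n}\,d\tau .
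\end{equation}
Hence $H_n=\frac13\sum_{k=-1}^1v_n^{-k}Hv_n^k\ge0$ equals $H+V_n$ with $V_n=V_n^*\in\n$. Since $Jv_nJ=v_n^{-1}$, $V_n$ commutes with $J$, and so $V_n=\ell(b_n)$ for some $b_n=b_n^*\in\M$. As $e^{-tV_n}=e^{-tb_n}j(e^{-tb_n})\unrhd0$, Trotter's formula gives $e^{-tH_n}\unrhd0$. It also shows that $e^{-irH}e^{irH_n}$ is a strong limit of products of operators $e^{i\delta\alpha_\rho(V_n)}$, and so belongs to $G$. It remains to prove that $H_n\to K$ in the strong resolvent sense. We check the two conditions of (F7).

If $\xi_n\to\xi$ weakly, then $v_n^k\xi_n\to v^k\xi$ weakly. Lower semicontinuity of $H[\cdot]$ gives $\liminf H_n[\xi_n]\ge K[\xi]$.

Next let $\xi\in D[H]$ with $A\xi=\mu\xi$. Then $\|(U_r-1)\xi\|^2=o(|r|)$ and $(A-\mu)U_{-r}\xi=(A-\mu)(U_{-r}-1)\xi$. Using $\int f_n'=0$, we obtain
\[
\|(A_n-\mu)\xi\|=o(n^{-1/2}),\quad \|B_n\xi\|=o(n^{1/2}),\quad \la\xi|B_n\xi\ra=o(1),\quad \|B_n\|=O(n).
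\]
The first estimate gives $e^{-i\tau A_n}\xi=e^{-i\tau\mu}\xi+o(n^{-1/2})$, uniformly for bounded $\tau$. The other three and \eqref{Conj} then give $H[v_n^k\xi]\to H[\xi]=H[v^k\xi]$. Together with $v_n^k\xi\to v^k\xi$ in $\h$, this implies $v_n^k\xi\to v^k\xi$ in the form norm of $H$. By linearity the same convergence holds for all $\xi\in D[K]$. Hence $H_n[\xi]\to K[\xi]$ on $D[K]$.
\end{proof}

\subsection{A key operator identity}

The operators $\ell(x)$ are the generators of the groups $e^{\theta x}j(e^{\theta x})$ of automorphisms of $\Cone$, cf.\ \cite{Connes}. They satisfy $[\ell(x),\ell(y)]=\ell([x,y])$. The following lemma lets us pass from commutators to squares.

\begin{lemm}\label{Key}
Let $S\unrhd0$ be a contraction commuting with $A$. Call a pair $(u,v)\in\M\oplus\M$ \emph{intertwined} if $S\ell(u)=\ell(v)S$. Let $a=a^*$ and $b$ belong to $q\M p+p\M q$. If $(qap,qbp)$ and $(paq,pbq)$ are intertwined, then so is $(a^2,b^2)$.
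\end{lemm}

\begin{proof}
The intertwined pairs form a norm closed real Lie algebra. With $\sigma=p-q$ we have
\[
[paq,qap]=\sigma a^2,\quad [\sigma a^2,qa^{2k+1}p]=-2qa^{2k+3}p,\quad [\sigma a^2,pa^{2k+1}q]=2pa^{2k+3}q,
\]
and likewise for $b$. Hence $(\sigma a^2,\sigma b^2)$ is intertwined, and so are
\begin{equation}\label{Odd}
(qF(a)p,\,qF(b)p)\quad\text{and}\quad(pF(a)q,\,pF(b)q)
\end{equation}
for every odd entire function $F$ with real coefficients. We will show that
\[
R(z)=e^{-z\ell(b^2)}\,S\,e^{z\ell(a^2)},
\]
which is entire and of exponential type, is constant. The lemma is the statement $R'(0)=0$.

\emph{The real axis.} The operator $\ell(a^2)$ commutes with $P$ and $Q$. It equals $\ell(\sigma a^2)$ on $P\h$ and $-\ell(\sigma a^2)$ on $Q\h$. The same holds for $b$, so $R(z)(P+Q)=S(P+Q)$. For $\xi\in\Cone$ we have $\xi\le\xi+\sigma j(\sigma)\xi=2(P+Q)\xi$. Since $R(\theta)\unrhd0$ for real $\theta$, this gives $0\le R(\theta)\xi\le2S(P+Q)\xi$. By (F1), $R$ is bounded on $\R$.

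\emph{The imaginary axis.} For $\xi,\eta\in\Cone$, the sesquilinear form $(v,w)\mapsto\la\eta|wj(v)S\xi\ra$ on $\M$ is nonnegative. Therefore
\[
|v|_S=\sup\big\{\la\eta|vj(v)S\xi\ra^{1/2}\ \big|\ \xi,\eta\in\Cone,\ \|\xi\|,\|\eta\|\le1\big\}
\]
is a seminorm on $\M$. It satisfies $|1|_S\le1$, $|wv|_S\le\|w\||v|_S$ and $\|vj(v)S\|\le4|v|_S^2$.

If $(u,v)$ is one of the pairs \eqref{Odd}, then $u^2=v^2=0$. So $S\ell(u)^2=\ell(v)^2S$ reads $Suj(u)=vj(v)S$, whence $|v|_S\le\|u\|$. Separating real and imaginary parts of the coefficients, and using $a=a^*$, we find
\[
|F(b)|_S\le4\sup_{\lambda\in\R}|F(\lambda)|
\]
for every odd entire $F$. The function $F(\lambda)=(e^{i\theta\lambda^2}-1)/\lambda$ is bounded on $\R$ by $\sqrt{2|\theta|}$, and $e^{i\theta b^2}=1+bF(b)$. Thus $|e^{i\theta b^2}|_S\le1+4\|b\|\sqrt{2|\theta|}$ for all real $\theta$. The Cauchy--Schwarz inequality for the above forms gives $\|wj(v)S\|\le4|w|_S|v|_S$, and so
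\[
\|R(i\theta)\|=\|e^{-i\theta b^2}j(e^{i\theta b^2})S\|=O(1+|\theta|).
\]

By the Phragm\'en--Lindel\"of theorem in each quadrant, $\|R(z)\|=O(1+|z|)$ on $\C$. Hence $R$ is affine. Being bounded on $\R$, it is constant.
\end{proof}

\subsection{A Lie algebra of orbits}

The decomposition of an element of $\M+\M'$ is not unique, so we keep track of the two summands. Let $\mathbb M$ be the von Neumann algebra of all bounded functions $\bx(r)=(x(r),x'(r))$ from $\R$ to $\M\oplus\M'$. On bounded sets, its $\sigma$-weak topology is that of pointwise $\sigma$-weak convergence. The map $\pi(x,x')=x+x'$ preserves adjoints and commutators. Hence
\[
\G=\{\bx\in\mathbb M\,|\,\pi(\bx(r))=\alpha_r(\pi(\bx(0)))\text{ for all }r\}
\]
is a $\sigma$-weakly closed Lie algebra. It is invariant under adjoints, under translations in $r$, and under the antilinear automorphism
\[
\bx^\sharp(r)=\big(j(x'(-r)),\,j(x(-r))\big).
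\]
We call $\bx$ \emph{real} if $\bx^\sharp=\bx$, that is, if $\bx(r)=(x(r),j(x(-r)))$. By (F5), each element of $\n$ equals $\pi(\bx(0))$ for some $\bx\in\G$.

We have $\alpha_r(A)=g(r)Ag(r)^*$ and $Jg(r)J=g(-r)$. Therefore
\[
\bp(r)=\big(p(r),j(p(-r))\big),\qquad p(r)=g(r)pg(r)^*,
\]
is a real projection in $\G$. It is strongly continuous in $r$, and $p(r)$ and $p(r)^\perp$ have central support $1$. The eigenspaces of $[\bp,\cdot\,]$ give a grading $\G=\G_-\oplus\G_0\oplus\G_+$, where $\G_+=\G\cap\bp^\perp\mathbb M\bp$ and $\G_-=\G_+^*$. By the Jacobi identity,
\[
\I_0=\C\bp+\G_++\G_-+\mathrm{span}[\G_+,\G_-]
\]
is an ideal of $\G$. So is its $\sigma$-weak closure $\I$.

\begin{lemm}\label{Square}
If $\ba\in\I$ is real and self-adjoint, then $\ba^2\in\G$.
\end{lemm}

\begin{proof}
{\bf Step 1.} Let $\ba=\bx+\bx^*$ with $\bx\in\G_+$ real. Define $\G^K$ like $\G$, with $K$ in place of $H$. The automorphism $\bx(r)\mapsto g(r)^*\bx(r)g(r)$ of $\mathbb M$ maps $\G$ onto $\G^K$, commutes with $\sharp$, and takes $\bp$ to the constant $(p,j(p))$. So we may assume that $\bx\in\G^K$ and $x(r)\in q\M p$, and we must show that $\ba^2\in\G^K$.

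The function $x(r)j(p)=j(p)\pi(\bx(r))j(p)$ is strongly$^*$ continuous. As $c(p)=1$, the map $x\mapsto xj(p)$ is a faithful normal representation of $\M$, so $x(r)$ is strongly$^*$ continuous too. The convolutions of $\bx$ with narrow Gaussians satisfy the same assumptions as $\bx$, and converge to it boundedly and pointwise strongly$^*$. Hence we may assume that $x(r)$ extends to an entire function.

Let $u(r)$ be an entire $\M$-valued function, bounded on $\R$. The real element $(u(r),j(u(-r)))$ belongs to $\G^K$ if and only if
\[
e^{-irK}\ell(u(0))=\big(u(r)+j(u(-\bar r))\big)e^{-irK}
\]
for real $r$. Both sides are holomorphic for $\mathrm{Im}\,r<0$ and strongly continuous up to the real axis. The condition is therefore equivalent to
\[
e^{-tK}\ell(u(0))=\ell(u(-it))\,e^{-tK}\qquad\text{for all }t>0 .
\]
It holds for $u(r)=x(r)$ and for $u(r)=x(\bar r)^*$. Put $a(r)=x(r)+x(\bar r)^*$. Lemma \ref{Key}, with $S=e^{-tK}$, $a=a(0)$ and $b=a(-it)$, shows that it holds for $u(r)=a(r)^2$. Thus $\ba^2\in\G^K$.

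\medskip\noindent
{\bf Step 2.} Let $\V$ be the set of real self-adjoint elements of $\I_0$. By polarization, $\V$ is the real span of $\bp$ and of the elements $\bx+\bx^*$ and $[\bx^*,\bx]$ with $\bx\in\G_+$ real. Write $\{\ba,\bb\}=\ba\bb+\bb\ba$, and put
\[
\V_1=\{\ba\in\V\,|\,\{\ba,\bb\}\in\G\text{ for all }\bb\in\V\}.
\]
We have $\{\bp,\bp\}=2\bp$, $\{\bp,\bx+\bx^*\}=\bx+\bx^*$ and $\{\bp,[\bx^*,\bx]\}=(\bx+\bx^*)^2+[\bx^*,\bx]$. So $\bp\in\V_1$ by Step 1.

Let $\bk=\bx-\bx^*$. Then $[\bk,\V]\subseteq\V$, and the identity
\[
\{[\bk,\ba],\bb\}=[\bk,\{\ba,\bb\}]-\{\ba,[\bk,\bb]\}
\]
shows that $[\bk,\V_1]\subseteq\V_1$. Since $[\bk,\bp]=\bx+\bx^*$ and $[\bk,\bx+\bx^*]=-2[\bx^*,\bx]$, we get $\V_1=\V$.

The maps $*$ and $\sharp$ commute, are $\sigma$-weakly continuous and preserve $\I_0$. So every real self-adjoint element of $\I$ lies in the $\sigma$-weak closure of $\V$. As multiplication is separately continuous, $\{\ba,\bb\}\in\G$ for any two such elements.
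\end{proof}

\begin{lemm}\label{Transl}
For each $\rho\in\R$, the translate $\bp_\rho=\bp(\cdot+\rho)$ belongs to $\I$.
\end{lemm}

\begin{proof}
The set $\mathscr C=\{\pi(\bb(0))\,|\,\bb\in\I,\ 0\le\bb\le1\}$ is weakly compact and contains $\ell(p)$. If $V=V^*\in\n$, choose $\bv=\bv^*\in\G$ with $\pi(\bv(0))=V$. Conjugation by $e^{i\bv}$ preserves the closed ideal $\I$, so conjugation by $e^{iV}$ preserves $\mathscr C$. Hence conjugation by any element of $G$ preserves $\mathscr C$. In particular $\pi(\bp_\rho(0))=g(\rho)\ell(p)g(\rho)^*$ equals $\pi(\bb(0))$ for some $\bb\in\I$ with $0\le\bb\le1$.

Since $\bb$ and $\bp_\rho$ lie in $\G$, we have $\pi(\bb(r))=\pi(\bp_\rho(r))$ for every $r$. So $\bb(r)-\bp_\rho(r)=(y,-y)$ with $y$ central and self-adjoint. From $0\le p(r+\rho)+y\le1$ we get $y_+p(r+\rho)=0$ and $y_-p(r+\rho)^\perp=0$. Both projections have central support $1$, so $y=0$. Thus $\bp_\rho=\bb\in\I$.
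\end{proof}

\subsection{Completion of the proof}

Let $\lambda>0$ and let $\hat f\in C_c^\infty(\lambda,2\lambda)$ be real valued, so that $f+\bar f$ is real and even. Put
\[
y(r)=\int f(\rho)\,p(r+\rho)\,d\rho\in\M,\qquad a(r)=y(r)+y(r)^* .
\]
By Lemma \ref{Transl}, $\ba=\int(f+\bar f)(\rho)\,\bp_\rho\,d\rho$ is a real self-adjoint element of $\I$, and $\ba(r)=(a(r),j(a(-r)))$. By Lemma \ref{Square}, $\ba^2\in\G$. Since $2a(r)j(a(-r))=\pi(\ba(r))^2-\pi(\ba(r)^2)$, it follows that
\begin{equation}\label{Prod}
\alpha_r\big(a(0)j(a(0))\big)=\big(y(r)+y(r)^*\big)\,j\big(y(-r)+y(-r)^*\big).
\end{equation}
Both $y(r)$ and $j(y(-r))$ have their frequencies in $[\lambda,2\lambda]$. On the right of \eqref{Prod}, the term $y(r)j(y(-r))$ therefore has its frequencies in $[2\lambda,4\lambda]$, and the other three terms have theirs in $[-4\lambda,\lambda]$. Choose $\hat h\in C_c^\infty(\lambda,\infty)$ equal to $1$ near $[2\lambda,4\lambda]$. Then
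\[
y(0)j(y(0))=\int h(r)\,\alpha_r\big(a(0)j(a(0))\big)\,dr .
\]
By \eqref{Transfer}, the positive vector $y(0)j(y(0))\Omega$ lies in $1_{[\lambda,\infty)}(H)\h$. It vanishes by Lemma \ref{Erg} (iii), and so $y(0)=0$ by (F3).

As $\lambda$ and $f$ were arbitrary, $p(r)$ has no positive frequencies. Being self-adjoint, it has no negative ones, and being bounded and continuous it is constant. Hence $\alpha_r(\ell(p))=\ell(p)$ for all $r$, although $p\ne0,1$. This contradicts Lemma \ref{Erg} (i). So ergodicity implies $T_t\rhd0$ for all $t>0$. The converse is trivial. \qed

\section{Proof of Theorem \ref{ThmNet}}\label{SecNet}

\subsection{Central perturbations}

The first part of the next lemma follows the approximation argument of Faris \cite{Faris}, as used in \cite[Section 3]{Miyao}.

\begin{lemm}\label{Central}
Assume {\bf (A.1)} and let $\Lambda\in\Bb$.
\begin{itemize}
\item[\rm(i)] Let $C\subseteq\h$ be a closed cone invariant under the positive elements of the center of $\M$. Then the semigroup $e^{-\beta H}$ preserves $C$ if and only if $e^{-\beta L(\Lambda)}$ does.
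\item[\rm(ii)] For a projection $e\in\M$, $\ell(e)$ commutes with $H$ if and only if it commutes with $L(\Lambda)$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $L=L(\Lambda)$ and $W=W(\Lambda)$.

(i) Suppose that $e^{-\beta L}$ preserves $C$, and let $W_{m,n}=\max(-m,\min(W,n))$. By Trotter's formula, $e^{-\beta(L+W_{m,n})}$ preserves $C$. As $n\to\infty$, the forms $L+W_{m,n}$ increase to $L+\max(-m,W)$ on $D[L]$. As $m\to\infty$, these decrease to the closed form $H$. Both limits hold in the strong resolvent sense by (F7), so $e^{-\beta H}$ preserves $C$. For the converse, interchange $H$ and $L$ and replace $W$ by $-W$.

(ii) A spectral projection $E$ of $\ell(e)$ commutes with $W$. It commutes with $H$ if and only if it preserves $D[H]$ and the form of $H$ vanishes on $ED[H]\times E^\perp D[H]$. This condition is the same for $H$ and for $L$.
\end{proof}

For noncommutative algebras, a tensor product of positivity preserving operators need not preserve positivity; the transposition of matrices tensored with the identity is an example. For this reason we prove the next statement, which is \cite[Lemma 3.6]{Miyao}, by a different route.

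\begin{lemm}\label{PP}
Under {\bf (A.1)} and {\bf (A.3)}, $e^{-\beta H}\unrhd0$ and $e^{-\beta L(\Lambda)}\unrhd0$ for all $\beta\ge0$ and $\Lambda\in\Bb$.
\end{lemm}

\begin{proof}
Let $C_\Lambda\subseteq\Cone$ be the closed convex cone generated by the vectors $\xi\otimes\eta$ with $\xi\in\Cone^\iota_\Lambda$ and $\eta\in\Cone^\upsilon_{\Lambda^c}$. It is preserved by $e^{-\beta L(\Lambda)}$. The center of $\M$ is the tensor product of the two centers. So each positive central element is a strong limit of nonnegative combinations of products of central projections, and preserves $C_\Lambda$. By Lemma \ref{Central} (i), $e^{-\beta H}C_\Lambda\subseteq\Cone$.

The cone $C_\Lambda$ contains $xj(x)\Omega$ for all $x\in\M^\iota_\Lambda\otimes1$. By Kaplansky's density theorem, $\bigcup_\Lambda C_\Lambda$ is dense in $\Cone$, and hence $e^{-\beta H}\unrhd0$. Lemma \ref{Central} (i) with $C=\Cone$ now gives $e^{-\beta L(\Lambda)}\unrhd0$.
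\end{proof}

\subsection{Tensor products}

The following proposition takes the place of {\bf (A.4)}.

\begin{Prop}\label{Tensor}
Let $\M=\M_1\otimes\M_2$ on $\h_1\otimes\h_2$, with $\Omega=\Omega_1\otimes\Omega_2$. Let $H_k$ be self-adjoint and bounded below on $\h_k$, and let $e^{-\beta H_1}$ be positivity preserving and ergodic. If $e\in\M$ is a projection and $\ell(e)$ commutes with $H_1\otimes1+1\otimes H_2$, then $e\in1\otimes\M_2$.
\end{Prop}

\begin{proof}
Put $Y=\ell(e)$. Let $\alpha^k_r$ be conjugation by $e^{-irH_k}$, and $\alpha_r=\alpha^1_r\alpha^2_r$. The \emph{slices} of an operator $X$ are the operators $X_\omega=(\mathrm{id}\otimes\omega)(X)$, where $\omega$ is a normal functional on $\mathscr B(\h_2)$. They are all scalars if and only if $X\in1\otimes\mathscr B(\h_2)$. The slices of $Y$ form a self-adjoint subspace $\mathscr S\subseteq\M_1+\M_1'$. It is invariant under $\alpha^1_r$, because $\alpha^1_r(Y)=\alpha^2_{-r}(Y)$.

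\medskip\noindent
{\bf Step 1.} \emph{Every $x\in\mathscr S\cap\M_1$ is a scalar.}

We may assume $x=x^*$, and we identify $x$ with $x\otimes1$. Write $\alpha_r(x)=u_r+v_r$ with $u_r\in\M_1$, $v_r\in\M_1'$ and $v_0=0$. Put
\[
n=e^\perp xe=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}e^{i\theta Y}xe^{-i\theta Y}d\theta .
\]
Since $\alpha_r(Y)=Y$, we have $\alpha_r(n)=m_r+m_r'$, where $m_r=e^\perp u_re\in\M$ and $m_r'=j(e)^\perp v_rj(e)\in\M'$. Hence
\[
\alpha_r(n)\alpha_\rho(n)=m_rm'_\rho+m'_rm_\rho .
\]
For $r=\rho$ the left side is zero, so $c(m_r)c(m_r')=0$. The center of $\M$ commutes with all $\alpha_r(n)$. By (F6), $c(\alpha_r(n))=c(m_r)+c(m_r')$ is independent of $r$, and $c(\alpha_r(n)\alpha_\rho(n))$ depends only on $r-\rho$. By (F4) the latter is the symmetric difference $d_r\triangle d_\rho$, where $d_r=c(m_r')$. As $d_0=0$,
\[
d_{2r}=(d_{2r}\triangle d_r)\triangle(d_r\triangle d_0)=0 .
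\]
Thus $\alpha_r(n)\in\M$ for all $r$. Each $\alpha^1_r(n_\omega)$ is a slice of $\alpha_r(n)$, and so lies in $\M_1$. By Lemma \ref{Erg} (iv), $n\in1\otimes\M_2$.

It follows that $[x,e]=n-n^*$ commutes with $x$. Then $e^{i\theta x}ee^{-i\theta x}=e+i\theta[x,e]$, and boundedness in $\theta$ forces $[x,e]=0$. So $x$ commutes with $Y$ and lies in the center of $\mathscr S''$. By (F6) it is fixed by $\alpha^1_r$, and by Lemma \ref{Erg} (iv) it is a scalar.

\medskip\noindent
{\bf Step 2.} \emph{Every element of $\mathscr S$ commutes with $H_1$.}

For $m\in\M_2$, the slices of $[Y,1\otimes m]=[e,1\otimes m]$ lie in $\mathscr S\cap\M_1$. By Step 1, $[Y,1\otimes m]\in1\otimes\mathscr B(\h_2)$. Conjugation by $J$ gives the same for $m\in\M_2'$. Hence the operators $(\nu\otimes\mathrm{id})(Y)$, with $\nu$ a normal functional on $\mathscr B(\h_1)$ and $\nu(1)=0$, lie in the center of $\M_2$. They generate an abelian von Neumann algebra invariant under $\alpha^2_r$, so by (F6) they are fixed by $\alpha^2_r$.

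Consequently $\alpha^1_r(Y)-Y=\alpha^2_{-r}(Y)-Y$ is annihilated by all these $\nu\otimes\mathrm{id}$, and $\alpha^1_r(Y_\omega)-Y_\omega$ is a scalar. This scalar is additive and bounded in $r$, hence zero.

\medskip\noindent
{\bf Step 3.} If $\omega$ is the state given by a unit vector in the natural cone of $\M_2$, then $Y_\omega=\ell(e_\omega)$. By Step 2 and Lemma \ref{Erg} (ii), $e_\omega$ is a scalar. By (F1) these vectors give all normal states of $\M_2$, so $e\in1\otimes\M_2$.
\end{proof}

\subsection{Completion of the proof}

Positivity preservation is Lemma \ref{PP}. Theorem \ref{ThmSimon} gives (i) $\Longleftrightarrow$ (ii). Lemmas \ref{Erg} (i) and \ref{Central} (ii) give (ii) $\Longleftrightarrow$ (iii). The implication (iv) $\Longrightarrow$ (v) is trivial.

(iii) $\Longrightarrow$ (iv): Let $e\in\M^\iota_\Lambda$ be a projection such that $\ell(e)$ commutes with $H^\iota(\Lambda)$. Then $\ell(e\otimes1)$ commutes with $L(\Lambda)$, so $e\in\{0,1\}$. Thus $e^{-\beta H^\iota(\Lambda)}$ is ergodic, and Theorem \ref{ThmSimon} applies.

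(v) $\Longrightarrow$ (ii): We argue as in Kolmogorov's zero-one law. Let $e\in\M$ be a projection such that $\ell(e)$ commutes with $H$, and let $x\in\M^\iota_{\Lambda_0}\otimes1$. Choose $\Lambda\supseteq\Lambda_0$ as in (v). By Lemma \ref{Central} (ii) and Proposition \ref{Tensor}, $e\in1\otimes\M^\upsilon_{\Lambda^c}$. Since $\Omega$ is a product vector,
\[
\la\Omega|xe\Omega\ra=\la\Omega|x\Omega\ra\la\Omega|e\Omega\ra .
\]
By strong density this holds for all $x\in\M$. Taking $x=e$ gives $\la\Omega|e\Omega\ra\in\{0,1\}$, so $e\in\{0,1\}$. By Lemma \ref{Erg} (i), $e^{-\beta H}$ is ergodic. \qed

\appendix

\section{Some known results}\label{AppFacts}

For (F1)--(F3) see \cite{Araki,Connes} and \cite[Section 2.5.4]{BR}. For (F4) and Dixmier's theorem see \cite[Sections 5.5 and 8.3]{KR}.

\begin{description}
\item[(F1)] $xj(x)\unrhd0$ for $x\in\M$, and $j(x)=x^*$ for central $x$. Every vector is of the form $\xi=\sum_{k=0}^3i^k\xi_k$ with $\xi_k\in\Cone$ and $\sum\|\xi_k\|^2=\|\xi\|^2$. If $0\le\xi\le\eta$ in the order of $\Cone$, then $\|\xi\|\le\|\eta\|$. Each positive normal functional on $\M$, or on $\M'$, is given by a vector in $\Cone$.

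\item[(F2)] The \emph{support} of $\xi\in\Cone$ is $\supp\xi=[\M'\xi]\in\M$. Two positive vectors are orthogonal if and only if their supports are. For $\zeta\in\Cone$, being strictly positive, cyclic and separating are equivalent properties. In that case $\{\xi\,|\,0\le\xi\le\zeta\}$ is total in $\h$.

\item[(F3)] $xj(x)\Omega\ne0$ for $0\neq x\in\M$. For a projection $e\in\M$, the space $ej(e)\h$ is spanned by the positive vectors with support at most $e$, and $\supp(ej(e)\Omega)=e$.

\item[(F4)] For $X$ commuting with the center of $\M$, let $c(X)$ be the smallest central projection of $\M$ with $c(X)X=X$. Then $c(xy')=c(x)c(y')$ for $x\in\M$ and $y'\in\M'$. For $x,y\in\M$, one has $x\M y=0$ if and only if $c(x)c(y)=0$, and likewise in $\M'$.

\item[(F5)] If $X=x+y'\in\M+\M'$, then $\|uxu^*-x\|\le2\|X\|$ for all unitaries $u\in\M$. By Dixmier's theorem, the closed convex hull of the $uxu^*$ meets the center. So the decomposition can be chosen with $\|x\|\le2\|X\|$ and $\|y'\|\le3\|X\|$. By the Krein--\v Smulian theorem, $\M+\M'$ is $\sigma$-weakly closed.

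\item[(F6)] (Borchers--Arveson; \cite{Borchers}, \cite[Theorem 3.2.46]{BR}.) Let $H$ be bounded below, and let $\mathfrak N$ be a von Neumann algebra with $e^{-irH}\mathfrak Ne^{irH}=\mathfrak N$ for all $r$. Then these automorphisms are inner, and so fix the center of $\mathfrak N$ pointwise. In particular, if $X\in\mathfrak N$, $y\in\mathfrak N'$ and $yX=0$, then $ye^{-irH}Xe^{irH}=0$ for all $r$, because $y$ annihilates the central projection $[\mathfrak NX\h]$.

\item[(F7)] (Mosco \cite[Theorem 2.4.1]{Mosco}.) Let $H_n,K\ge0$ be self-adjoint, with their forms set to $+\infty$ off the form domains. Suppose that $\liminf H_n[\xi_n]\ge K[\xi]$ whenever $\xi_n\to\xi$ weakly, and that $H_n[\xi]\to K[\xi]$ for $\xi\in D[K]$. Then $H_n\to K$ in the strong resolvent sense. The same conclusion holds if closed forms with a common lower bound converge monotonically to a closed densely defined form \cite[Theorems S.14 and S.16]{RS}.
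\end{description}

\section{A self-dual cone for which Simon's theorem fails}\label{AppEx}

\begin{Prop}
There is a self-dual cone $C\subset\R^3$ for which $T_t=\mathrm{diag}(1,e^{-t},e^{-2t})$ is positivity preserving and ergodic, while $T_{\log2}$ does not improve positivity.
\end{Prop}

\begin{proof}
Let $\psi=(1,2,2)$, $\varphi=(1,-2,2)$ and $B=\{(1,u,v)\,|\,u^2+v^2\le1/8\}$. Then $\la\varphi|T_t\psi\ra=(1-2e^{-t})^2$. The set $B\cup\{T_t\varphi,T_t\psi\,|\,t\ge0\}$ is invariant under the semigroup, and any two of its elements have a nonnegative inner product. By Zorn's lemma it lies in a maximal set $C$ with these two properties. If $\xi$ belongs to the dual cone of $C$, then $C\cup\{T_t\xi\,|\,t\ge0\}$ has both properties, so $\xi\in C$. Hence $C$ is a self-dual cone.

Since $B\subset C$, every nonzero element of $C$ has a positive first coordinate. So $\la\xi|T_t\eta\ra\to\xi_1\eta_1>0$ as $t\to\infty$ for $\xi,\eta\in C\setminus\{0\}$, and $T_t$ is ergodic. But $\la\varphi|T_{\log2}\psi\ra=0$.
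\end{proof}

\end{document}
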